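\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RTL}{\R\times\T_L}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tbr}[1]{\langle #1\rangle}
\newcommand{\av}{\operatorname{av}_I}

\title{Asymptotic behavior near line standing waves of a nonlinear
Schr\"odinger equation with a delta potential}
\author{Claude}
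\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of all finite energy solutions near the small line standing waves of the cubic Schr\"odinger equation with the potential $-2\delta(x)$ on $\RTL$, for $L<\sqrt2$. The potential traps infinitely many transverse modes. We prove that at most one of them survives: every solution converges locally, modulo the symmetries, to a line standing wave or to a single wave travelling around the cylinder. The line standing waves are asymptotically stable under perturbations which are even in the transverse variable, but they are not asymptotically stable in the full energy space. No spectral or Fermi golden rule hypothesis is assumed.
\end{abstract}

\section{Introduction}

This paper is concerned with the cubic Schr\"odinger equation on a cylinder,
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+V(x)u-|u|^2u,\qquad (t,x,y)\in\R\times\RTL,
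\end{equation}
where $\T_L=\R/2\pi L\Z$ and $V=-2\delta$. The operator $H=-\partial_x^2+V$, with form domain $H^1(\R)$, has the single eigenvalue $-1$. Its normalized eigenfunction is $\psi(x)=e^{-|x|}$. Our standing assumption is
\begin{equation}\label{L}
0<L<\sqrt2 .
\end{equation}
By scaling, this covers every attractive delta potential whose eigenvalue $-\lambda_*$ satisfies $\lambda_*L^2<2$. We normalize the measure $dy$ on $\T_L$ to have total mass one.

The energy method gives local well-posedness in $H^1=H^1(\RTL)$; see \cite[Sections 3.3, 3.6, 3.7]{Caz} and also \cite{KST}. The flow preserves
\[
E(u)=\int\Bigl(\frac12|\nabla u|^2-\frac14|u|^4\Bigr)dxdy-\int|u(0,y)|^2dy,
\]
\[
Q(u)=\frac12\int|u|^2dxdy,\qquad P(u)=\frac12\operatorname{Im}\int u_y\bar u\,dxdy .
\]

The line standing waves of \eqref{NLS} are the solutions $e^{i\omega t}\varphi_\omega$, where $\omega>1$ and
\[
\varphi_\omega(x,y)=\sqrt{2\omega}\,\operatorname{sech}\bigl(\sqrt\omega|x|+\operatorname{artanh}\omega^{-1/2}\bigr).
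\]
With $\ep=\sqrt{2(\omega-1)}$ we have $\varphi_\omega=\ep\psi+O(\ep^3)$ in $H^1$. Countably many families of travelling waves branch off from them.

\begin{proposition}\label{tw}
There exists $a_*>0$ with the following property. For $j\in\Z\setminus\{0\}$, $0<a<a_*$ and $0\le b\le a/|j|$, the equation \eqref{NLS} has a solution $e^{i\omega t}W_{j,a,b}(x,y-ct)$, of period $2\pi L/|j|$ in $y$, such that
\[
W_{j,a,b}=(a+be^{ijy/L})\psi+O(a^3)\ \text{ in }H^1,\quad \omega=1+O(a^2),\quad c=\frac jL+O(a^2).
\]
If $b=0$, it is a line standing wave. If $b>0$, it depends on $y$.
\end{proposition}

We use the following notion of asymptotic stability.

\begin{definition}
Let $\mathcal Z\subset H^1$ be a closed subspace containing $\varphi_\omega$. We call $e^{i\omega t}\varphi_\omega$ asymptotically stable in $\mathcal Z$ if every solution with $u(0)\in\mathcal Z$ sufficiently close to $\varphi_\omega$ is global and satisfies $e^{-i\theta(t)}u(t)\to\varphi_{\omega_+}$ in $L^2_{\rm loc}$ as $t\to\infty$, for some $\omega_+>1$ and some real function $\theta$.
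\end{definition}

For equations of KdV type on a cylinder, there are both orbital and asymptotic results on line solitons. Rousset--Tzvetkov \cite{RT1,RT2} found the threshold for transverse instability for KP-I. Mizumachi--Tzvetkov \cite{MT} proved asymptotic stability for KP-II. Yamazaki \cite{Y3} proved that the orbitally stable line solitary waves of the Zakharov--Kuznetsov equation are asymptotically stable.

For Schr\"odinger equations on $\RTL$, transverse instability was proved in \cite{RT1}, ground states were studied in \cite{TTV}, and the bifurcation at the critical period was analyzed in \cite{Y1,ABIK}. Our starting point is the paper \cite{Y2} of Yamazaki. For bounded, exponentially decaying trapping potentials, it classifies the small line standing waves into orbitally stable and unstable ones. In particular, for fixed $L$ the sufficiently small ones are stable. The delta potential on a strip with Neumann conditions was studied by Le~Coz--Shakarov \cite{LS}, and Kikuchi--Shakarov--Tomioka \cite{KST} recently found the critical width for orbital stability in that model. These works leave open what a solution near a stable line standing wave eventually does. To our knowledge this has not been determined for any nonlinear Schr\"odinger equation on $\RTL$.

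On the line, the asymptotic stability of small standing waves with a delta potential was proved by Masaki--Murphy--Segata \cite{MMS} for high powers and by Cuccagna--Maeda \cite{CM1} for a class including the cubic one. If a potential has finitely many eigenvalues, the nonlinear Fermi golden rule \cite{Si}, usually taken as a hypothesis, forces small solutions to select one standing wave; see \cite{TY,SW,CM0,CM2}. On the cylinder, $-\Delta+V$ has the infinitely many eigenvalues $k^2/L^2-1$, $k\in\Z$. They are rationally dependent, and almost all of them are embedded in the continuous spectrum.

Our first theorem identifies the limit of every solution near a small line standing wave.

\begin{theorem}\label{main1}
Assume \eqref{L}. There exist $c_0,\ep_0>0$ such that the following holds for $0<\ep=\sqrt{2(\omega_0-1)}<\ep_0$. If
\[
\norm{u_0-\varphi_{\omega_0}}_{H^1}<c_0\ep ,
\]
then the solution of \eqref{NLS} with $u(0)=u_0$ is global, and there are one profile $W_{j,a,b}$ from Proposition \ref{tw} and real functions $\theta(t)$, $y_*(t)$ such that
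\begin{equation}\label{conv}
e^{-i\theta(t)}u(t,x,y+y_*(t))\longrightarrow W_{j,a,b}(x,y)\qquad(t\to\infty)
\end{equation}
weakly in $H^1$ and strongly in $L^2_{\rm loc}$.
\end{theorem}

Our second theorem decides the asymptotic stability of the line standing waves.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, the following hold.
\begin{enumerate}
\item[\rm(i)] If $u_0$ is even in $y$, then $b=0$. Thus $e^{i\omega_0t}\varphi_{\omega_0}$ is asymptotically stable in the space of functions even in $y$, or equivalently on the Neumann strip $\R\times(0,\pi L)$.
\item[\rm(ii)] If
\begin{equation}\label{open}
E(u_0)+Q(u_0)+\frac{Q(u_0)^2}2+\frac{Q(u_0)^3}{12}<\Bigl(\frac1L+\frac L2\Bigr)|P(u_0)|,
\end{equation}
then $b>0$ and $j=\operatorname{sgn}P(u_0)$. These data form an open set whose closure contains $\varphi_{\omega_0}$. Thus $e^{i\omega_0t}\varphi_{\omega_0}$ is not asymptotically stable in $H^1$.
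\end{enumerate}
\end{theorem}

The mechanism is as follows. The cubic interaction of the modes $\psi e^{ik_iy/L}$, $i=1,2,3$, with the second one conjugated, leaves the energy $-2(k_1-k_2)(k_3-k_2)/L^2-1$ for the motion in $x$. Under \eqref{L}, this is positive exactly when $k_2$ lies strictly between $k_1$ and $k_3$. Hence any three modes radiate, but two modes do not. Since the mode $k=0$ is occupied, there is room for just one more.

The difficulty is that the radiation becomes arbitrarily weak for high modes, so that all errors must be bounded by a degenerate dissipation. In the spirit of the refined profiles of Cuccagna--Maeda \cite{CM2}, we construct an approximate solution with infinitely many parameters. It solves exactly the part of the equation which involves at most one transverse angle, that is, the first order part of a Hoeffding decomposition \cite{Ho}. We treat the rest by one differentiation by parts in time, as in \cite{BIT}. Different pairs of modes can radiate at the same linear frequency and cancel. We separate them by their nonlinear frequency shifts on time intervals of length much larger than $\ep^{-2}$, using an argument of Ingham type \cite{In}. The virial estimate adapts \cite{KMM,CM1}, and testing against truncated generalized eigenfunctions follows \cite{KM}. Finally, a localized transverse momentum singles out one travelling wave.

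The singularity of $V$ is used in an essential way: it gives a polynomial lower bound for the coupling of high modes to radiation. We do not treat the bounded potentials of \cite{Y2}. Nor do we treat $L\ge\sqrt2$, where some triples of modes do not radiate at cubic order.

Section 2 collects linear and virial estimates. Section 3 constructs the approximate solution and proves Proposition \ref{tw}. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

\section{Preliminaries}

Put $\ell=1/L$, so that $2\ell^2>1$, and
\[
f(u)=|u|^2u,\qquad D=i\partial_t+\partial_y^2+1 .
\]
Then \eqref{NLS} reads $(D-H-1)u=-f(u)$. We write
\[
\tbr{u,v}=\operatorname{Re}\int u\bar v\,dxdy,\qquad (h,\psi)=\int_\R h\psi\,dx,\qquad \Pi h=h-(h,\psi)\psi ,
\]
and $\tbr x=(1+x^2)^{1/2}$. A norm without subscript is the $L^2$ or $l^2$ norm. Implicit constants depend only on $L$ unless stated otherwise.

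Let $\cX$ be the space of Lipschitz functions on $\R$ for which $h''$ is a measure and
\[
\norm h_\cX=\norm{e^{|x|/2}(|h|+|h'|)}_{L^\infty}+\int e^{|x|/2}|h''|+\norm{xe^{|x|/2}h''}<\infty .
\]
It contains $\psi$, and $\norm{h_1h_2}_\cX\lesssim\norm{h_1}_\cX\norm{h_2}_\cX$. The measure $Hh$ has total variation $\lesssim\norm h_\cX$. For $h=\sum h_n(x)e^{i\ell ny}$ we set
\[
\norm h_{\cY^s}^2=\sum_n\tbr n^{2s}\norm{h_n}_\cX^2,\qquad
\norm h_\cH^2=\int e^{|x|/2}\bigl(|h|^2+|h_x|^2+|xh_{xx}|^2\bigr)dxdy .
\]
We begin with the resolvent of $H$ on $\cX$.

\begin{lemma}\label{res}
The operator norm of $(H+\kappa^2)^{-1}\Pi$ on $\cX$ is $O(\kappa^{-2})$ for $\kappa^2\ge1/2$. The same holds for $(H+\kappa^2)^{-1}$ if $\kappa^2\ge3/2$.
\end{lemma}

\begin{proof}
With $G_\kappa=e^{-\kappa|x|}/(2\kappa)$ we have
\[
(H+\kappa^2)^{-1}h=G_\kappa*h+\frac{2\kappa}{\kappa-1}(G_\kappa*h)(0)\,G_\kappa .
\]
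Both $\norm{e^{|x|/2}G_\kappa}_{L^1}$ and $\norm{xe^{|x|/2}G_\kappa}$ are $O(\kappa^{-2})$. Since $x(G_\kappa*h'')=(xG_\kappa)*h''+G_\kappa*(xh'')$, Young's inequality gives $\norm{G_\kappa*h}_\cX\lesssim\kappa^{-2}\norm h_\cX$. From $G_\kappa''=\kappa^2G_\kappa-\delta$ we get $\norm{G_\kappa}_\cX\lesssim1$. If $(h,\psi)=0$, then $(G_\kappa*h)(0)=O(|\kappa-1|\norm h_\cX)$, which cancels the pole.
\end{proof}

For a parameter $A\ge16$ define
\[
\zeta=e^{-|x|/A},\quad \mu(x)=\int_0^x\zeta^2,\quad J(h)=\operatorname{Im}\int\mu h_x\bar h\,dxdy,\quad
\norm h_\Sigma^2=\norm{(\zeta h)_x}^2+\norm{h(0,\cdot)}^2 .
\]
Integrating $(\zeta h)_x$ from $x=0$, we obtain, uniformly in $A$,
\begin{equation}\label{S1}
\norm{\tbr x^{-1/2}\zeta h}_{L^2_yL^\infty_x}+\norm{\tbr xe^{-|x|/8}(|h|+|h_x|)}\lesssim\norm h_\Sigma\lesssim\norm h_{L^2_yH^1_x}.
\end{equation}
By the trace theorem, $H^1\subset L^\infty_y(L^2_x\cap L^4_x)$. Therefore
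\begin{equation}\label{S2}
\norm{\tbr x^{-1/2}\zeta|h|^q}\lesssim\norm h_{H^1}^{q-1}\norm h_\Sigma,\qquad q=2,3 .
\end{equation}
The next lemma carries the virial inequality of \cite{KMM,CM1} over to the cylinder, where no $L^\infty$ bound is available.

\begin{lemma}\label{vir}
Let $h\in C(I;H^1)$ satisfy $(h,\psi)=0$ and
\[
(D-H-1)h=-f(h)+F+(H+1)g,
\]
where $e^{|x|/4}F\in L^2(I;L^2)$ and $g\in L^2(I;\cH)$. If $A\norm h_{H^1}^2$ is sufficiently small, then
\[
\frac d{dt}J(h)\ge\frac12\norm h_\Sigma^2-C\bigl(\norm{e^{|x|/4}F}^2+\norm g_\cH^2\bigr),
\]
with $C$ independent of $A$.
\end{lemma}

\begin{proof}
Let $\Lambda=\mu\partial_x+\mu'/2$ and $w=\zeta h$. If $\mu h_{xx}\in L^2$, then $\Lambda h\in L^2_yH^1_x$, and integration by parts gives
\[
\tbr{Hh,\Lambda h}=B(h):=\norm{w_x}^2-(1+A^{-1})\norm{w(0,\cdot)}^2 .
\]
We also have $|\tbr{(H+1)g,\Lambda h}|\lesssim\norm g_\cH\norm h_\Sigma$. This follows from \eqref{S1} if we use $|\mu|\le|x|$ in the term with $\mu h_x$ and the quadratic form of $H$ in the term with $\mu'h$. Hence
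\begin{equation}\label{virid}
\frac12\frac d{dt}J(h)=B(h)-\frac14\int\zeta^2|h|^4dxdy+O\bigl((\norm{e^{|x|/4}F}+\norm g_\cH)\norm h_\Sigma\bigr).
\end{equation}
To justify this, regard $f(h)\in C(I;L^2)$ as a source and mollify the equation in $(t,y)$. The mollified solution satisfies $\mu h_{xx}\in L^2$, and every term passes to the limit after integration in time.

Now fix $y$. Integration by parts in $\int we^{-(1-1/A)|x|}dx=0$ gives $4(1-A^{-1})|w(0)|^2\le\norm{w_x}_{L^2_x}^2$. Thus $B(h)\ge\frac13\norm h_\Sigma^2$. Integrating $(|w|^2)_x$ from infinity, we find $\zeta^{-1}|w|^2\le2\norm h_{L^2_x}\norm{w_x}_{L^2_x}$. Since $\zeta^{-2}=\frac A2\operatorname{sgn}(x)(\zeta^{-2})'$, it follows that
\[
\int\zeta^2|h|^4dx=\int\zeta^{-2}|w|^4dx\le2A\int\zeta^{-1}|w|^2|h||w_x|dx\le4A\norm h_{L^2_x}^2\norm{w_x}_{L^2_x}^2 .
\]
We integrate in $y$ and insert these bounds in \eqref{virid}.
\end{proof}

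A \emph{wave} with parameters $(n,\lambda)\in\Z\times\R$ is a unimodular multiple $\be$ of the function $e^{i\ell ny-i(\ell^2n^2-1+\lambda)t}$. It satisfies $D\be=\lambda\be$. For an absolutely convergent series of waves $G=\sum_\gamma G_\gamma\be_\gamma$ with $G_\gamma\in\cX$, let
\[
[G]^2=\sum_{n,q\in\Z}\Bigl(\sum_{n_\gamma=n,\ q\le\lambda_\gamma<q+1}\norm{G_\gamma}_\cX\Bigr)^2 .
\]
We write $\av\norm h=(|I|^{-1}\int_I\norm{h(t)}^2dt)^{1/2}$ for any norm. Waves are almost orthogonal in the following sense.

\begin{lemma}\label{orth}
For two such series and $|I|\ge1$,
\[
\sum_{n_\gamma=n_{\gamma'}}\frac{\norm{G_\gamma}_\cX\norm{G'_{\gamma'}}_\cX}{\tbr{\lambda_\gamma-\lambda_{\gamma'}}^2}\lesssim[G][G'],\qquad \av\norm G_\cH\lesssim[G].
\]
The same holds for scalar coefficients, with $L^2(\T_L)$ in place of $\cH$.
\end{lemma}

\begin{proof}
The first bound is Young's inequality in $q$. For the second, majorize the indicator of a unit interval by a smooth bump function, expand the square, and use the first bound.
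\end{proof}

\section{Construction of the approximate solution}

Let $\ep$ be small and $\ep^2\le\beta\le1$. For $z\in l^2(\Z)$ put $r_k=|z_k|$, and let
\[
\mathcal B=\Bigl\{z:\ \ep/2\le r_0\le2\ep,\ \sum_kk^2r_k^2\le\beta^2\ep^2\Bigr\}.
\]
On $\mathcal B$ we have $\sum r_k\lesssim\ep$. We use indices $(k,m)$ which are either $(0,0)$ or satisfy $km\ne0$. An index is \emph{principal} if $m\in\{0,1\}$.

\subsection{Proof of Proposition \ref{tw}}

We look for real functions $\Psi_{k,m}\in\cX$. Write $\Psi_0=\Psi_{0,0}$ and $\Psi_k(x,\vt)=\sum_{m\neq0}\Psi_{k,m}(x)e^{im\vt}$ for $k\ne0$. Let $\mathsf M$ denote the mean in $\vt$. Define
\[
F_{0,0}=r_0^2\Psi_0^3+\sum_{k\ne0}r_k^2\,\mathsf M\Bigl[\Psi_0(2|\Psi_k|^2+\Psi_k^2)+\frac{r_k}{r_0}f(\Psi_k)\Bigr],
\]
and for $km\ne0$ let $F_{k,m}$ be the $m$-th Fourier coefficient of
\begin{multline*}
r_0^2\Psi_0^2(2\Psi_k+\bar\Psi_k)+r_0r_k\Psi_0(2|\Psi_k|^2+\Psi_k^2)+r_k^2f(\Psi_k)\\
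+\sum_{l\ne0,k}r_l^2\bigl(2\Psi_k\,\mathsf M|\Psi_l|^2+\bar\Psi_k\,\mathsf M\Psi_l^2\bigr).
\end{multline*}
If $f(r_0\Psi_0+\sum_{k\ne0}r_k\Psi_k(x,\vt_k))$ is expanded in a Fourier series in independent angles $\vt_k$, then the terms which depend on at most one angle add up to $\sum r_kF_{k,m}e^{im\vt_k}$. We solve
\begin{equation}\label{sys}
\bigl(H+\omega+\ell^2k^2m(m-1)-m\nu_k\bigr)\Psi_{k,m}=F_{k,m}
\end{equation}
for the functions $\Psi_{k,m}$ and the real numbers $\omega$ and $\nu_k$, with $\nu_0=0$.

\begin{lemma}\label{prof}
For $z\in\mathcal B$, the system \eqref{sys} has a solution which depends only on $r=(r_k)$ and has the following properties.
\begin{enumerate}
\item[\rm(i)] For principal indices, $(\Psi_{k,m},\psi)=1$ and $\norm{\Psi_{k,m}-\psi}_\cX\lesssim\ep^2$. For the other indices, $\norm{\Psi_{k,m}}_\cX\lesssim\ep^2k^{-2}e^{-|m|}$. Moreover,
\[
\omega=1+\tfrac12r_0^2+O(\beta\ep^2),\qquad \nu_k=-\tfrac12r_0^2+O(\beta\ep^2)\quad(k\ne0).
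\]
\item[\rm(ii)] $e^{|m|}\Psi_{k,m}$, $\omega$ and $\nu_k$ are Lipschitz functions of $r\in l^2$ with constant $O(\ep)$.
\item[\rm(iii)] If all $r_k$ with $k\ne0,j$ are replaced by zero, then $\Psi_0$, $e^{|m|}\Psi_{j,m}$, $\omega$ and $\nu_j$ change by $O(\sum_{k\ne0,j}r_k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the norm $|\omega|+\sup_k(|\nu_k|+\sum_me^{|m|}\norm{\Psi_{k,m}}_\cX)$. Consider the ball of radius $1/10$ around the point with $\omega=1$, $\nu_k=0$, $\Psi_{k,m}=\psi$ for principal indices, and $\Psi_{k,m}=0$ otherwise. Write the operator in \eqref{sys} as $H+\kappa_{k,m}^2$. On this ball, $\kappa_{k,m}^2\ge1/2$. For nonprincipal indices, $\kappa_{k,m}^2\ge3/2$ and $\kappa_{k,m}^2\gtrsim m^2k^2$. The normalized system is equivalent to
\begin{gather*}
\omega=1+(F_{0,0},\psi),\qquad \nu_k=(F_{0,0}-F_{k,1},\psi),\\
\Psi_{k,m}=\begin{cases}\psi+(H+\kappa_{k,m}^2)^{-1}\Pi F_{k,m},&m\in\{0,1\},\\ (H+\kappa_{k,m}^2)^{-1}F_{k,m},&\text{otherwise}.\end{cases}
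\end{gather*}
By the algebra property, $\sup_k\sum_me^{|m|}\norm{F_{k,m}}_\cX\lesssim\ep^2$. In this norm $F$ is Lipschitz with constant $O(\ep^2)$ in $\Psi$ and $O(\ep)$ in $r$. By Lemma \ref{res}, the resolvent identity and $|m|\kappa_{k,m}^{-4}\lesssim1$, the right hand sides define a contraction of the ball.

This gives the solution, the bounds on $\Psi_{k,m}$, and (ii). The expansions of $\omega$ and $\nu_k$ follow from $\int\psi^4=1/2$ and
\[
F_{0,0}=r_0^2\psi^3+O(\beta\ep^2),\qquad F_{k,1}=2r_0^2\psi^3+O(\beta\ep^2).
\]
Finally, the other modes enter the equations for $(\Psi_0,\Psi_j,\omega,\nu_j)$ only through terms of size $O(\sum_{k\ne0,j}r_k^2)$. The contraction property of this subsystem gives (iii).
\end{proof}

Write $z_0=r_0e^{i\theta_0}$. For $k\ne0$ write $z_k=r_ke^{i(\theta_0+\theta_k)}$ and $\vt_k=\theta_k+\ell ky$, and put $\vt_0=0$. Define
\[
\Phi^1(z)=e^{i\theta_0}\sum_{(k,m)}r_k\Psi_{k,m}(x)e^{im\vt_k}.
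\]
Let $S_t$ be the flow on $\mathcal B$ which fixes $r$ and acts on the angles by
\[
\theta_0\mapsto\theta_0+\omega t,\qquad \theta_k\mapsto\theta_k-(\ell^2k^2+\nu_k)t .
\]
For a triple of indices $\ba=((k_i,m_i))_{i=1}^3$ and $(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1)$, put
\[
G_\ba=\prod_{i}r_{k_i}\Psi_{k_i,m_i},\qquad \be_\ba=\exp i\Bigl(\theta_0+\sum_i\sigma_im_i\vt_{k_i}\Bigr).
\]
Then $f(\Phi^1)=\sum G_\ba\be_\ba$. Along the flow $S_t$, the function $\be_\ba$ is a wave with $n_\ba=\sum\sigma_im_ik_i$ and $\lambda_\ba=\ell^2\Omega_\ba+\varsigma_\ba$, where
\begin{equation}\label{Om}
\Omega_\ba=\sum_i\sigma_im_ik_i^2-n_\ba^2\in\Z,\qquad \varsigma_\ba=1-\omega+\sum_i\sigma_im_i\nu_{k_i}.
\end{equation}
We call $\ba$ \emph{mixed} if at least two different angles $\vt_k$, $k\ne0$, have nonzero total coefficient in $\be_\ba$. By \eqref{sys}, along the flow we have
\begin{equation}\label{Phi1}
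(D-H-1)\Phi^1+f(\Phi^1)=\sum_{\ba\text{ mixed}}G_\ba\be_\ba .
\end{equation}

Now take $\ep=a$, $\beta=1$, $z_0=a$, $z_j=b$, and $z_k=0$ otherwise. The right hand side of \eqref{Phi1} vanishes. Hence
\[
W_{j,a,b}=a\Psi_0(x)+b\Psi_j(x,\ell jy),\qquad c=\ell j+\frac{\nu_j}{\ell j}
\]
give an exact solution, and Lemma \ref{prof}(i) gives the expansions. If $b=0$, the profile is a real $H^1(\R)$ solution of $(H+\omega)\varphi=\varphi^3$ with $(\varphi,\psi)>0$. Integration of this equation on the two half lines shows that it equals $\varphi_\omega$. This proves Proposition \ref{tw}.

\subsection{Estimate of the residual}

For general $z\in\mathcal B$ we define
\[
g(z)=-\sum_{\ba\text{ mixed},\ \Omega_\ba\ne0}\frac{G_\ba\be_\ba}{\ell^2\Omega_\ba},\qquad \Phi(z)=\Phi^1(z)+g(z).
\]
By \eqref{Phi1}, the functions $U=\Phi(S_tz)$ and $g=g(S_tz)$ satisfy
\begin{equation}\label{Ueq}
(D-H-1)U=-f(U)-(H+1)g+R,
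\end{equation}
where, with sums over mixed triples,
\[
R=\sum_{\Omega_\ba=0}G_\ba\be_\ba-\sum_{\Omega_\ba\ne0}\frac{\varsigma_\ba G_\ba\be_\ba}{\ell^2\Omega_\ba}+f(U)-f(U-g).
\]
The map $\Phi$ is a small Lipschitz perturbation of a linear one.

\begin{lemma}\label{lip}
Let $\mathcal N(z)=\Phi(z)-\psi\sum z_ke^{i\ell ky}$. For $z,\tilde z\in\mathcal B$,
\[
\norm{\mathcal N(z)}_{\cY^1}+\norm{g(z)}_{\cY^1}\lesssim\ep^3,\qquad \norm{\mathcal N(z)-\mathcal N(\tilde z)}_{\cY^0}\lesssim\ep^2\norm{z-\tilde z}.
\]
In particular $|\Phi|+|g|\lesssim\ep e^{-|x|/2}$. On sequences supported in $\{0,j\}$, the map $\Phi$ is Lipschitz into $\cY^2$, with a constant depending on $j$.
\end{lemma}

\begin{proof}
The values of $r_ke^{i(\theta_0+m\theta_k)}$ at $z$ and $\tilde z$ differ by at most
$C\tbr m(|z_k-\tilde z_k|+r_k\ep^{-1}|z_0-\tilde z_0|)$.
For fixed $m$ the frequencies $mk$ are distinct. We take the $l^2$ norm in $k$, use Lemma \ref{prof}(i) and (ii), and sum over $m$. This gives the assertions for $\Phi^1$.

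The function $g$ is a trilinear convolution of the terms of $\Phi^1$, with bounded coefficients independent of $z$. The $\cX$ norms of these terms have sum $O(\ep)$. Young's inequality gives the assertions for $g$.
\end{proof}

Let $p=\{j,k\}$ be an unordered pair of distinct nonzero integers, with $|j|\le|k|$. Set
\[
(\be_p,\Omega_p)=\begin{cases}\bigl(e^{i(\theta_0+\vt_j+\vt_k)},\ 2|jk|\bigr),&jk<0,\\ \bigl(e^{i(\theta_0-\vt_j+\vt_k)},\ 2j(k-j)\bigr),&jk>0.\end{cases}
\]
This is the interaction of the modes $0,j,k$ in which the middle one is conjugated. For either ordering of $j$ and $k$,
\begin{equation}\label{Op}
2\le\Omega_{\{j,k\}}\le2|j|\min(|k|,|j-k|).
\end{equation}
We measure the dissipation by
\[
d_p=\frac{r_jr_k}{\Omega_p},\qquad d=d(z)=\Bigl(\sum_pd_p^2\Bigr)^{1/2}.
\]
The following lemma bounds the whole residual by $d$, despite the decaying weights in its definition.

\begin{lemma}\label{resid}
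Along the flow $S_t$ we have $g=g_++g_-+g_1$, where
\[
g_+=-\frac{2r_0}{\ell^2}\psi^3\sum_pd_p\be_p,\qquad [g_+]+[g_-]\lesssim\ep d,\qquad [g_1]\lesssim\beta\ep d,
\]
and all waves in $g_-$ have $\lambda<0$. For $|I|\ge1$,
\[
\av\norm g_\cH\lesssim\ep d,\qquad \av\norm{e^{|x|/4}R}\lesssim\ep^3d .
\]
\end{lemma}

\begin{proof}
For a mixed triple put $M=\max|m_i|$. Then $|\varsigma_\ba|\lesssim M\ep^2$. Hence for fixed $(m_1,m_2,m_3)$ we may estimate $[\,\cdot\,]$, at the cost of a factor $CM$, by grouping the terms with equal $(n,\Omega)$. We also use a counting fact. For fixed nonzero $q,q'$, the map
\begin{equation}\label{count}
(k,l)\mapsto(qk+q'l,\ qk^2+q'l^2),\qquad k\ne l,
\end{equation}
is at most two-to-one. Indeed, the image $(n,\tau)$ determines $qq'(k-l)^2=(q+q')\tau-n^2$, which suffices if $q+q'\ne0$. If $q+q'=0$, then $k-l=n/q$ and $k+l=\tau/n$.

\emph{Case 1: all indices are principal, and one of them is $(0,0)$.} The other two are $(j,1)$ and $(k,1)$ with $j\ne k$. We have $\Omega=-2jk$ if $(0,0)$ is conjugated, and $\Omega=2j(k-j)$ if $(j,1)$ is conjugated. In both cases $|\Omega|\ge\Omega_{\{j,k\}}$. Replace the three profiles by $\psi$. The terms with $\Omega>0$ then give $g_+$, since each $\be_p$ occurs twice. The terms with $\Omega<0$ define $g_-$. By \eqref{count}, $[g_\pm]\lesssim\ep d$, and the error of the replacement is $O(\ep^3d)$.

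\emph{Case 2: $m_1=m_2=m_3=1$.} Here $k_2\ne k_1,k_3$ and $\Omega=-2(k_1-k_2)(k_3-k_2)$. By \eqref{Op},
\[
\frac{r_{k_1}r_{k_2}r_{k_3}}{|\Omega|}\le d_{\{k_1,k_2\}}\frac{|k_2|r_{k_3}}{|k_3-k_2|}
\le d_{\{k_1,k_2\}}|k_3|r_{k_3}\Bigl(\frac1{|k_3|}+\frac1{|k_3-k_2|}\Bigr).
\]
For fixed $(n,\Omega)$, the triple is determined by $k_3$, and also by $k_3-k_2$. So the last factor has bounded $l^2$ norm on each group. By the Cauchy--Schwarz inequality, this case contributes at most $Cd\,(\sum k^2r_k^2)^{1/2}\lesssim\beta\ep d$.

\emph{Case 3: some index is not principal.} Among the nonprincipal indices choose $(j,m)$ with $|j|$ maximal. Then
\[
\norm{G_\ba}_\cX\lesssim\ep^2e^{-M}j^{-2}r_{k_1}r_{k_2}r_{k_3}.
\]
We claim that two of the $k_i$ form a pair $p$ of distinct nonzero integers with
\begin{equation}\label{claim}
\Omega_p\lesssim M^2j^2\tbr{\Omega_\ba}.
\end{equation}
Call a position $i$ \emph{far} if $|k_i|>100M^2|j|$. At a far position $m_i=1$. If some $k_i\notin\{0,j\}$ is not far, then $p=\{j,k_i\}$ satisfies \eqref{claim} by \eqref{Op}.

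Otherwise there are one or two far positions, because $\ba$ is mixed. The remaining positions contribute $qj$ to $n$ and $qj^2$ to $\Omega+n^2$, for an integer $q$ with $|q|\le2M$.
\begin{itemize}
\item Suppose there is one far position, with index $k$ and sign $\sigma$. Then $q\ne0$, since $\ba$ is mixed, and $\Omega=(\sigma-1)k^2-2\sigma qjk+(q-q^2)j^2$. Thus $|\Omega|\ge|jk|$, and we take $p=\{j,k\}$.
\item Suppose the positions $1$ and $3$ are far. Then $\Omega=-2(k_1+qj)(k_3+qj)+(q+q^2)j^2$. Thus $|\Omega|\ge|jk_1|$, and we take $p=\{j,k_1\}$.
\item Suppose the position $2$ and one other position, with index $k$, are far. Then $k\ne k_2$, since $\ba$ is mixed, and $\Omega=2(k-k_2)(k_2-qj)+(q-q^2)j^2$. Thus $|k_2||k-k_2|\le|\Omega|+2q^2j^2$, and we take $p=\{k,k_2\}$.
\end{itemize}
This proves \eqref{claim}. If $k'$ is the index in the position not used by $p$, we obtain
\[
\tbr{\Omega_\ba}^{-1}\norm{G_\ba}_\cX\lesssim\ep^2M^2e^{-M}d_p\,r_{k'} .
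\]
Fix the $m_i$, the two positions of $p$, and $k'$, and apply \eqref{count} to the indices of $p$. Then sum over $k'$ and the $m_i$. The result is $O(\ep^3d)$, even with an extra factor $M$. This bound includes the terms with $\Omega=0$, which occur only in this case.

These estimates give the decomposition of $g$. They also bound $[\,\cdot\,]$ of the two sums in $R$ by $C\ep^3d$. Since $|f(U)-f(U-g)|\lesssim\ep^2|g|$, Lemma \ref{orth} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main1}}

The constants are chosen in the following order. First $\beta$ is small and $K$ is large, depending only on $L$. Then $c_0$ is small and $A$ is large. Finally $\ep$ is small. We put
\[
T=K\ep^{-2}.
\]

\subsection{Modulation}

We first decompose the solution.

\begin{lemma}\label{mod}
The solution is global, and
\[
u(t)=\Phi(z(t))+\eta(t),\qquad z(t)\in\mathcal B,\quad(\eta(t),\psi)=0,\quad\norm{\eta(t)}_{H^1}\lesssim\ep .
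\]
The functions $z$ and $\eta$ are uniformly continuous with values in $l^2$ and $L^2$.
\end{lemma}

\begin{proof}
Let $a_k(t)$ be the Fourier coefficients of $(u(t),\psi)$. The quadratic part of $E+Q$ is comparable to $\norm{u-a_0\psi}_{H^1}^2$, and the quartic part is $O(\norm u_{H^1}^4)$. The conservation of $E$ and $Q$ and a continuity argument give global existence and
\[
\norm{u-a_0\psi}_{H^1}+\bigl||a_0|-\ep\bigr|\lesssim c_0\ep+\ep^2 .
\]
The condition $(\eta,\psi)=0$ reads $z_k=a_k-(\mathcal N(z),\psi)_k$. The set
\[
\Bigl\{z:\sum\tbr k^2|z_k-a_k|^2\le(\beta\ep/4)^2\Bigr\}
\]
is closed in $l^2$ and contained in $\mathcal B$. By Lemma \ref{lip}, the right hand side is a contraction of this set in the $l^2$ metric, and $z$ is a Lipschitz function of $u\in L^2$. Finally, $u$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, hence uniformly continuous in $L^2$.
\end{proof}

Fix $s\ge0$ and $I=[s,s+T]$. On $I$ we compare $u$ with the approximate solution starting from $z(s)$:
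\[
U(t)=\Phi(S_{t-s}z(s)),\qquad v=u-U=\alpha\psi+h,\qquad \alpha=(v,\psi),\quad h=\Pi v .
\]
By \eqref{Ueq},
\begin{equation}\label{veq}
(D-H-1)v=-N+(H+1)g-R,\qquad N=f(u)-f(U).
\end{equation}
We write
\[
X=X(s)=\av\norm\eta_\Sigma,\qquad d=d(z(s)),\qquad Z=X+\ep d .
\]
Since $|\alpha|\lesssim\ep$, the function $N_1=N-f(h)$ satisfies
$|N_1|\lesssim\ep^2|\alpha|\psi+\ep e^{-|x|/2}(\ep+|h|)|h|$.
By \eqref{S1} and \eqref{S2},
\begin{equation}\label{N}
\norm{e^{|x|/4}N_1}+\norm{\tbr x^{-1/2}\zeta f(h)}\lesssim\ep^2(\norm\alpha+\norm h_\Sigma).
\end{equation}
The comparison stays accurate on the whole interval.

\begin{lemma}\label{win}
For $t\in I$,
\[
\norm\alpha+\norm{z(t)-S_{t-s}z(s)}+\norm{v-\eta}_{\cY^0}+\ep^{-2}\norm{h-\eta}_{\cY^0}\le C_KZ,
\]
where $C_K$ does not depend on $A$, $\ep$ or $s$.
\end{lemma}

\begin{proof}
We have $v-\eta=\Phi(z(t))-\Phi(S_{t-s}z(s))$. By Lemma \ref{lip}, each term on the left is $O(\norm\alpha)$. Moreover $D\alpha=-(N+R,\psi)$ and $\alpha(s)=0$. By \eqref{N} and Lemma \ref{resid},
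\[
\norm{\alpha(t)}\lesssim\ep^2\int_s^t\norm\alpha\,dt'+\ep^2TZ .
\]
Since $\ep^2T=K$, Gronwall's inequality gives the claim.
\end{proof}

\subsection{Radiation damping}

Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and let $\chi_s(t)=T^{-1}\chi((t-s)/T)$. The next lemma is our form of the Fermi golden rule.

\begin{lemma}\label{fgr}
Let $\tau>0$. If $A$ is sufficiently large and then $\ep$ is sufficiently small, we have $\ep d(z(s))\le\tau X(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
By \eqref{L}, the wave $\be_p$ has $\xi_p^2:=\lambda_p-1\ge2\ell^2-1-C\ep^2\gtrsim1$. The functions
\[
\phi_p(x)=\cos\xi_px-\xi_p^{-1}\sin\xi_p|x|
\]
are uniformly bounded and solve $(H+1)\phi_p=\lambda_p\phi_p$. Let $\Gamma=\sum_pd_p\phi_p\be_p$. Each term is annihilated by $D-H-1$. By \eqref{count} and Lemma \ref{orth},
\begin{equation}\label{Gam}
\sup_x\av\norm{\Gamma(\cdot,x,\cdot)}_{L^2_y}\lesssim d .
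\end{equation}
Let $\Theta(x)=\Theta_1(x/A)$, where $\Theta_1$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We test \eqref{veq} with $\chi_s\Theta\Gamma$, term by term in $p$:
\begin{multline}\label{test}
\int\chi_s\tbr{(H+1)g,\Theta\Gamma}dt=\int\chi_s\tbr{N+R,\Theta\Gamma}dt+\int\chi_s'\tbr{v,i\Theta\Gamma}dt\\
-\int\chi_s\bigl(2\tbr{v_x,\Theta'\Gamma}+\tbr{v,\Theta''\Gamma}\bigr)dt .
\end{multline}

On $|x|\le2A$ the $L^2$ norms of $v_x$ and $v/A$ are $O(\norm v_\Sigma)$, and $\av\norm v_\Sigma\le C_KZ$. By \eqref{Gam}, the last integral is at most $C_KA^{-1/2}Zd$ in absolute value. By \eqref{N}, Lemma \ref{resid} and $T^{-1}\le\ep^2$, the other two integrals on the right are at most $C_{K,A}\ep^2Zd$.

For the left hand side we use $g=g_++g_-+g_1$. Two waves with different $n$ are orthogonal. Two waves with the same $n$ produce a factor $O(\tbr{T(\lambda-\lambda')}^{-4})$ after integration against $\chi_s$. Also, $|\int\Theta\phi_p(H+1)G\,dx|\lesssim\norm G_\cX$. By Lemmas \ref{orth} and \ref{resid}, $g_1$ contributes $O(\beta\ep d^2)$. The waves in $g_-$ have $\lambda<0$, while $\lambda_p>1$, so $g_-$ contributes $O(T^{-2}\ep d^2)$.

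We claim that
\begin{equation}\label{sep}
|\lambda_p-\lambda_{p'}|\gtrsim\ep^2\qquad\text{if }p\ne p'\text{ and }n_p=n_{p'} .
\end{equation}
This is clear if $\Omega_p\ne\Omega_{p'}$. A pair with $jk<0$ is determined by $(n_p,\Omega_p)$, and so is a pair with $jk>0$. In the remaining case, therefore, there is one pair of each type. By \eqref{Om}, their shifts $\varsigma$ have the forms
\[
1-\omega+\nu_j+\nu_k\qquad\text{and}\qquad1-\omega-\nu_{j'}+\nu_{k'} .
\]
By Lemma \ref{prof}(i), these differ by $r_0^2+O(\beta\ep^2)$. This proves \eqref{sep} for small $\beta$. Consequently the off-diagonal terms of $g_+$ contribute $O(K^{-2}\ep d^2)$.

For the diagonal terms, $(H+1)\psi^3=4\delta-8\psi^3$ and $\int\psi^3\phi_p\,dx=4/(9+\xi_p^2)$. Hence
\[
\int\Theta\phi_p(H+1)\psi^3dx=\frac{4(1+\xi_p^2)}{9+\xi_p^2}+O(e^{-3A})\ge\frac13
\]
for every $p$. So the diagonal terms have absolute value at least $2r_0d^2/(3\ell^2)$. We now fix $\beta$ small and $K$ large, so that they dominate the left hand side of \eqref{test}. We conclude that
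\[
\ep d\le(C_KA^{-1/2}+C_{K,A}\ep^2)(X+\ep d),
\]
which proves the lemma.
\end{proof}

Together with the virial inequality, this gives integrability in time.

\begin{proposition}\label{int}
We have $\int_0^\infty(\norm{\eta(t)}_\Sigma^2+X(t)^2)dt<\infty$. As $t\to\infty$, $X(t)\to0$, $d(z(t))\to0$, and $\eta(t)\to0$ in $L^2_{\rm loc}$.
\end{proposition}

\begin{proof}
The function $h$ satisfies the equation of Lemma \ref{vir} with $F=(f(h),\psi)\psi-\Pi(N_1+R)$, and $h(s)=\eta(s)$. By \eqref{N} and Lemmas \ref{resid} and \ref{win},
\[
J(h(s+T))-J(\eta(s))\ge T\Bigl(\frac14X^2-C\ep^2d^2-C_K\ep^4Z^2\Bigr),
\]
with $C$ independent of $A$. At time $s+T$, \eqref{S1} and Lemma \ref{win} give
\[
|J(h)-J(\eta)|\le\norm\eta_\Sigma^2+C_K\ep^4Z^2 .
\]
We apply Lemma \ref{fgr} with $\tau$ small depending only on $C$. This fixes $A$ and yields
\[
\frac T8X(s)^2\le J(\eta(s+T))-J(\eta(s))+\norm{\eta(s+T)}_\Sigma^2 .
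\]
Both $J(\eta)$ and $\norm\eta_\Sigma$ are bounded in time. Integrating over $0\le s\le S$, we find that $(T/8-1)\int_T^S\norm\eta_\Sigma^2dt$ is bounded independently of $S$. This proves the integrability, which implies $X(t)\to0$. The other limits follow from Lemma \ref{fgr} and the uniform continuity of $\eta$.
\end{proof}

\subsection{Selection of one travelling wave}

It remains to exclude a slow drift along the families $W_{j,a,b}$. In this subsection, implicit constants may depend on all parameters except $s$ and $t$. In particular $X\lesssim1$ and $Z\lesssim X$. For a bounded function $q(t)$, let $\bar q(s)=\int\chi_sq\,dt$. We start with the mass.

\begin{lemma}\label{mass}
$Q(\Phi(z(t)))$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $\operatorname{Im}(f(v)\bar v)=0$ and $|N-f(v)|\lesssim e^{-|x|/2}(|v|+|v|^2)$. So \eqref{veq} gives
\[
\Bigl|\frac d{dt}Q(v)\Bigr|\lesssim\norm v_\Sigma^2+\norm g_\cH^2+\norm{e^{|x|/4}R}^2 .
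\]
By Lemmas \ref{resid} and \ref{win}, the function $q(t)=Q(\eta(t))$ satisfies $|q(t)-q(s)|\lesssim X^2+X\norm{\eta(t)}_\Sigma$ on $I$. Hence $|\bar q\,'(s)|+|\bar q(s)-q(s)|\lesssim X(s)^2$, and $q$ converges. The claim follows, since $Q(u)$ is constant and $\tbr{\Phi(z),\eta}\to0$.
\end{proof}

Fix $j\ne0$. Let $\pi z$ be obtained from $z$ by replacing all entries other than $z_0$ and $z_j$ by zero. We define the localized momentum
\[
\mathcal P(t)=P(u(t))-P\bigl(u(t)-\Phi(\pi z(t))\bigr).
\]
As long as the mode $j$ is present, its averaged variation is quadratic in $X$.

\begin{lemma}\label{mom}
Let $\rho>0$. Whenever $r_j(s)\ge\rho$,
\[
|\bar{\mathcal P}'(s)|\lesssim X(s)^2,\qquad|\bar{\mathcal P}(s)-P(\Phi(\pi z(s)))|\lesssim X(s).
\]
\end{lemma}

\begin{proof}
Below $r_k=r_k(s)$, and sums over $k$ exclude $0$ and $j$. By \eqref{Op}, Lemma \ref{fgr} and the bound on $\sum k^2r_k^2$,
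\begin{equation}\label{other}
\Bigl(\sum k^{-2}r_k^2\Bigr)^{1/2}+\sum r_k^2\lesssim X .
\end{equation}

\emph{Step 1: reduction.} Let $W(t)=\Phi(S_{t-s}\pi z(s))$, which is an exact solution, and let $w=u-W$. Put
\[
Y_0=e^{i\theta_0}\sum r_k\Psi_{k,1}e^{i\vt_k},\qquad w_1=w-Y_0 .
\]
Here $\theta_0$ and $\vt_j$ are the angles of $W(t)$, while $\Psi_{k,1}$ and $\vt_k$ belong to $S_{t-s}z(s)$. By Lemma \ref{prof}(i), (iii) and \eqref{other}, we have $\norm{U-g-W-Y_0}_{\cY^0}\lesssim X$ on $I$. Therefore
\begin{equation}\label{w1}
\av\norm{w_1}_\Sigma\lesssim X,\qquad \av\norm{Y_0^2}\lesssim\sum r_k^2\lesssim X .
\end{equation}
The second bound follows from \eqref{count} and Lemma \ref{orth}. Also, $w_1$ is bounded in $H^1$ and $Y_0$ is bounded in $L^\infty$.

By \eqref{other}, $|\tbr{G,w}|\lesssim\norm G_{\cY^1}(X+\norm{w_1}_\Sigma)$ for all $G\in\cY^1$. Lemmas \ref{prof}(iii), \ref{lip} and \ref{win} give $\norm{\Phi(\pi z(t))-W(t)}_{\cY^2}\lesssim X$. Hence
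\[
\mathcal P(t)=P(W)+\tbr{-iW_y,w}+O(X^2+X\norm{w_1}_\Sigma),
\]
and $P(W)$ is constant on $I$. This proves the second assertion.

The function $W_y$ solves the linearized equation around $W$, while
\begin{equation}\label{weq}
Dw=(H+1)w-f'(W)w-N_2,\qquad N_2=2W|w|^2+\bar Ww^2+f(w).
\end{equation}
Thus $\frac d{dt}\tbr{-iW_y,w}=-\tbr{W_y,N_2}$, and it suffices to show $\int\chi_s\tbr{W_y,N_2}dt=O(X^2)$. Let $\mathcal Kw=2(|W|^2)_yw+(W^2)_y\bar w$. Then $\tbr{W_y,N_2}=\frac12\tbr{\mathcal Kw,w}+\tbr{W_y,f(w)}$. By \eqref{w1} and \eqref{S2}, the integral equals
\begin{equation}\label{three}
\int\chi_s\Bigl(\tbr{W_y,f(Y_0)}+\frac12\tbr{\mathcal KY_0,Y_0}+\tbr{\mathcal KY_0,w_1}\Bigr)dt+O(X^2).
\end{equation}

\emph{Step 2: the cubic term.} The $m$-th harmonic of $W_y$ decays exponentially in $m$. It pairs with the terms of $f(Y_0)$ for which $k_1-k_2+k_3=mj$. Up to sign, the time frequency of such a product is $2\ell^2(mj-k_1)(mj-k_3)+O(m^2)$. So the first term of \eqref{three} is bounded by
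\[
C\sum_me^{-|m|/2}\sum_{k_1-k_2+k_3=mj}\frac{r_{k_1}r_{k_2}r_{k_3}}{\tbr{(mj-k_1)(mj-k_3)}^2}.
\]
In the inner sum, the terms with $k_1,k_3\ne mj$ give at most $C\tbr m^4(\sum k^{-2}r_k)^2$. The others occur only for $m\ne0,1$ and give at most $2r_{mj}\sum r_k^2$. By \eqref{other}, the total is $O(X^2)$.

\emph{Step 3: bilinear terms.} Let $\mathcal R$ be the class of series
\[
Y=e^{i\theta_0}\sum_k\sum_{m\in\Z}\sum_{\sigma=\pm1}r_kY_{k,m,\sigma}(x)e^{i(\sigma\vt_k+m\vt_j)}
\]
with \emph{real} coefficients such that $\norm{Y_{k,m,\sigma}}_\cX\le C_q\tbr m^{-q}$ for every $q$, uniformly in $k$ and $s$. We claim that
\begin{equation}\label{bil}
\Bigl|\int\chi_s\tbr{iY,Y'}dt\Bigr|+\Bigl|\int\chi_s\tbr{iY,HY'}dt\Bigr|\lesssim X^2,\qquad Y,Y'\in\mathcal R .
\end{equation}
Only terms with $\sigma k+mj=\sigma'k'+m'j$ contribute. If $(k,\sigma)=(k',\sigma')$, then $m=m'$, and the term vanishes because the coefficients are real.

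Otherwise the time frequency is $\ell^2(\sigma k^2-\sigma'k'^2)+O(\tbr m+\tbr{m'})$, and
\[
|\sigma k^2-\sigma'k'^2|\ge|k|-|m-m'||j| .
\]
Two integrations by parts bound the time integral by $C(\tbr m\tbr{m'})^C/|kk'|$. For fixed $m,m',\sigma,\sigma'$, the indices $k$ and $k'$ determine each other. The Cauchy--Schwarz inequality and \eqref{other} give \eqref{bil}.

We have $\mathcal KY_0=iY$, where $Y\in\mathcal R$ has no terms with $m=0$. So \eqref{bil} controls the second term of \eqref{three}.

\emph{Step 4: the cross term.} The waves in $Y$ have
\[
\lambda=\ell^2\bigl((\sigma-1)k^2-2\sigma mjk\bigr)+O(m^2).
\]
Since $m\ne0$, we have $|\lambda|\gtrsim|k|$ for $|k|\ge Cm^2$. Let $\tilde Y\in\mathcal R$ be obtained by dividing these terms by $\lambda$ and omitting the others. By \eqref{other},
\[
\norm{\tilde Y}_{\cY^0}+\norm{Y-D\tilde Y}_{\cY^0}\lesssim X .
\]
Integrating by parts term by term, we get
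\[
\int\chi_s\tbr{iY,w_1}dt=\int\chi_s\tbr{i\tilde Y,Dw_1}dt+O(X^2).
\]
By \eqref{weq},
\[
Dw_1=\bigl\{(H+1)Y_0-f'(W)Y_0-DY_0\bigr\}+\bigl\{(H+1)w_1-f'(W)w_1-N_2\bigr\}.
\]
The functions $Y_0$, $f'(W)Y_0$ and $DY_0$ belong to $\mathcal R$, so \eqref{bil} controls the first bracket. In the second, $|\tbr{i\tilde Y,Hw_1}|\lesssim X\norm{w_1}_\Sigma$, and $\av\norm{e^{-|x|/4}N_2}\lesssim X$ by \eqref{w1} and \eqref{S2}. Both brackets therefore contribute $O(X^2)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main1}]
We first show that, for fixed $j$, the mass and momentum of $W_{j,a,b}$ determine $(a,b)$ in the range allowed by $\mathcal B$. In this paragraph the constants depend only on $L$. By Lemma \ref{prof},
\[
2Q(W_{j,a,b})=a^2q_1+b^2q_2,\qquad 2P(W_{j,a,b})=\ell jb^2q_3,
\]
where $q_i=1+O(\ep^2)$ is Lipschitz in $(a,b)$ with constant $O(\ep)$. Suppose $(a,b)$ and $(a',b')$ give the same values, and let $\Delta=|a-a'|+|b-b'|$. Equality of the momenta gives $|b-b'|\lesssim\ep^2\Delta$. Equality of the masses gives $|a-a'|\lesssim|b-b'|+\ep^2\Delta$. Thus $\Delta=0$. In the same way, $b$ and the mass determine $a$.

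Suppose that $r_j(t)$ does not converge for some $j\ne0$. Then there are $0<\rho<\rho'$ and intervals $[s_n,t_n]$ with $s_n\to\infty$ on which $r_j\ge\rho$, with $r_j(s_n)=\rho$ and $r_j(t_n)=\rho'$. We may assume that $r_0(s_n)\to a$ and $r_0(t_n)\to a'$. By \eqref{other}, $z-\pi z\to0$ in $l^2$ at these times. By Proposition \ref{int} and Lemmas \ref{mass} and \ref{mom}, the profiles $W_{j,a,\rho}$ and $W_{j,a',\rho'}$ have the same mass and the same momentum. This is a contradiction.

Hence each $r_k(t)$ with $k\ne0$ converges. Since $d(z(t))\to0$, at most one limit is nonzero. Choose $j\neq0$ so that all the other limits vanish, and let $b=\lim r_j(t)$. The bound on $\sum k^2r_k^2$ gives $z-\pi z\to0$ in $l^2$. By Lemma \ref{mass}, $r_0(t)$ has a single limit point $a$.

Take $\theta=\theta_0$. Take $y_*=-\theta_j/(\ell j)$ for large $t$ if $b>0$, and $y_*=0$ if $b=0$. Lemma \ref{lip} and Proposition \ref{int} give \eqref{conv} in $L^2_{\rm loc}$. The $H^1$ bound gives the weak convergence.
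\end{proof}

\section{Proof of Theorem \ref{main2}}

From now on, constants again depend only on $L$.

\subsection{Proof of (i) of Theorem \ref{main2}}

By uniqueness, $u(t)$ is even in $y$. So the $j$-th and $(-j)$-th Fourier coefficients of $(u(t),\psi)$ have the same modulus. Phase rotations and translations do not change these moduli. Letting $t\to\infty$ in \eqref{conv}, we obtain
\[
b=b\,|(\Psi_{j,-1},\psi)|\le C\ep^2b .
\]
Thus $b=0$.

\subsection{Proof of (ii) of Theorem \ref{main2}}

Let $\mathcal F=E+Q$ and $\gamma=\ell+1/(2\ell)$. By \eqref{L},
\[
\gamma<\min(2\ell,\ \ell+1/\ell).
\]
We use the following result on the line \cite{ANV}: for an attractive delta potential and the cubic nonlinearity, $\varphi_\omega$ minimizes the energy among the functions in $H^1(\R)$ with the same mass. We have $Q(\varphi_\omega)=2(\sqrt\omega-1)$, and $d\mathcal F/dQ=1-\omega$ along this family. So the minimum of $\mathcal F$ on the line at $Q=q$ is
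\[
\mathcal E(q)=-\frac{q^2}2-\frac{q^3}{12}.
\]
Thus \eqref{open} reads $\mathcal F(u_0)<\mathcal E(Q(u_0))+\gamma|P(u_0)|$.

Choose $\sigma=\pm1$ with $|P(u_0)|=\sigma P(u_0)$. Let $W=W_{j,a,b}$ be the limit in \eqref{conv}, and suppose that $b=0$ or $j\ne\sigma$. The function $q(y)=\frac12\int|W|^2dx$ is $O(\ep^2)$, has mean $Q(W)$, and satisfies $\norm{q'}\lesssim\ep\norm{W_y}$. By Taylor's formula and Poincar\'e's inequality,
\[
\mathcal F(W)\ge\frac12\norm{W_y}^2+\int\mathcal E(q(y))dy\ge\mathcal E(Q(W))+\frac{1-C\ep^2}2\norm{W_y}^2 .
\]
If $b=0$ or $j=-\sigma$, then $\sigma P(W)\le0$. If $|j|\ge2$, then the periodicity of $W$ gives $\frac12\norm{W_y}^2\ge2\ell|P(W)|$. In all cases
\begin{equation}\label{FW}
\mathcal F(W)\ge\mathcal E(Q(W))+\gamma\sigma P(W).
\end{equation}

Let $h(t)$ be the difference of the two sides of \eqref{conv}. Since $h(t)\rightharpoonup0$ in $H^1$,
\[
\mathcal F(u_0)=\mathcal F(W)+\mathcal F(h)+o(1),\quad P(u_0)=P(W)+P(h)+o(1),\quad Q(W)\le Q(u_0).
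\]
The trace of $h$ on $\{x=0\}$ tends to zero in $L^2(\T_L)$ by compactness. Moreover $1+\ell^2n^2\ge(1+\ell^2)|n|$ for all $n\in\Z$, because $2\ell^2>1$. Hence
\[
\mathcal F(h)\ge\frac{1-C\ep^2}2\bigl(\norm h^2+\norm{h_y}^2\bigr)+o(1)\ge\gamma|P(h)|+o(1).
\]
We add this to \eqref{FW} and use that $\mathcal E$ is decreasing. The result is $\mathcal F(u_0)\ge\mathcal E(Q(u_0))+\gamma|P(u_0)|$, which contradicts \eqref{open}. Therefore $b>0$ and $j=\sigma$.

The condition \eqref{open} is open in $H^1$. For $u_0=\varphi_{\omega_0}+\alpha\psi e^{i\ell y}$ with $0<\alpha\le\ep$, direct computation gives
\[
\mathcal F(u_0)-\mathcal E(Q(u_0))\le\Bigl(\frac{\ell^2}2+C\ep^2\Bigr)\alpha^2<\Bigl(\frac{\ell^2}2+\frac14\Bigr)\alpha^2=\gamma P(u_0).
\]
So \eqref{open} holds for data arbitrarily close to $\varphi_{\omega_0}$. For the corresponding solutions, the modulus of the first Fourier coefficient of $(u(t),\psi)$ tends to $b>0$. They therefore converge to no line standing wave. This completes the proof.

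\end{document}
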